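\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cL}{\mathcal L}

\title{A short proof of the minimal time formula for the parabolic spherical Baouendi--Grushin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the heat equation of the canonical almost-Riemannian structure on $\Sph$. Tamekue proved that it is null controllable from the crown $\{\alpha<x_3<\beta\}$, where $0\le\alpha<\beta\le1$, exactly when $T>\ln(1/\sqrt{1-\alpha^2})$. We give an elementary proof of this theorem, including the failure at the critical time. Solutions are measured in a norm that damps the longitudinal frequencies exponentially. In this norm, Lagrange interpolation and the formula for the eigenvalues give an inequality between the times $t$ and $t/2$, and one integration in $t$ yields observability. No Carleman estimate, biorthogonal family or cut-off argument is needed. The same proof covers every rotation-invariant control set of positive measure.
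\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

A degenerate heat equation may need a positive amount of time to be driven to rest. Beauchard, Cannarsa and Guglielmi~\cite{BCG} found this phenomenon for the flat Baouendi--Grushin operator $\partial_x^2+x^2\partial_y^2$, and the exact time for vertical control strips was later computed in~\cite{BMM,BDE,ABM}. Nothing of the kind happens for uniformly parabolic equations on compact manifolds~\cite{FI,LR}.

This paper is about the corresponding model on the unit sphere $\Sph\subset\R^3$. Tamekue~\cite{Tam22,Tam26} showed that the minimal control time from the crown $\omega=\{\alpha<x_3<\beta\}$, with $0\le\alpha<\beta\le1$, is
\[
T_{\min}(\omega)=\ln\big(1/\sqrt{1-\alpha^2}\big).
\]
Our purpose is to prove this result from two textbook facts: the spherical harmonics form an orthonormal eigenbasis, and null controllability is dual to observability.

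Let $\mu$ be the area measure on $\Sph$, and let $X_j$ generate the rotations about the $x_j$-axis. The spherical Baouendi--Grushin operator is $\cL=X_1^2+X_2^2=\Delta_{\Sph}-X_3^2$. We locate a point by its height $z=x_3$ and its longitude $y$, so that $x_1+ix_2=\sqrt{1-z^2}\,e^{iy}$. Then
\begin{equation}\label{eq:operator}
\cL=\Delta_{\Sph}-\partial_y^2
=\partial_z\big((1-z^2)\partial_z\big)+\frac{z^2}{1-z^2}\,\partial_y^2,
\qquad d\mu=dz\,dy.
\end{equation}
Ellipticity is lost on the equator $\{z=0\}$. The substitution $z=\sin x$ gives the form of the operator used in~\cite{Tam22,Tam26}.

The lower bound on $T_{\min}$ comes from~\cite{Tam22}. The upper bound is obtained in~\cite{Tam26} by solving three control problems. An equatorial band is treated by a Carleman estimate that is uniform in the Fourier mode, with a Hardy--Poincar\'e inequality at the poles. A polar cap is treated by the moment method, using the uniform biorthogonal families of Fattorini and Russell and explicit lower bounds for associated Legendre functions. A cut-off then merges the two controlled solutions. More recently, Boulard, Hayat and Tr\'elat~\cite[Section~2.3]{BHT} recovered the threshold for symmetric double crowns close to the equator from a general theorem on almost-Riemannian surfaces. As they note, that theorem covers neither one-sided crowns nor the critical time.

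We work directly on the given control set. We fix $\tau>\ln(1/\sqrt{1-\alpha^2})$ and weaken the $L^2$ norm by giving the $n$-th Fourier mode in $y$ the weight $e^{-\tau|n|}$. A spherical harmonic in this mode is $(1-z^2)^{|n|/2}e^{iny}$ times a polynomial in $z$, and we sort the harmonics by the degree $m$ of that polynomial.

\smallskip
\emph{(i) Low degrees are observed in the weak norm.}
On a part of $\omega$ of positive measure, $(1-z^2)^{|n|/2}$ is at least $e^{-\tau|n|}$. Only the polynomial remains to be observed. This costs a factor that is exponential in $m$ and independent of $n$.

\smallskip
\emph{(ii) High degrees decay from the weak norm to the $L^2$ norm.}
The eigenvalue is at least $m^2+2m|n|$. The term $m^2$ beats the cost in (i), and the term $2m|n|$ pays for the weight.

\smallskip
Together, (i) and (ii) give observability in the weak norm. Every eigenvalue in the $n$-th mode is at least $|n|$, so the weight disappears after waiting for a time $\tau$.

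\section{Main results}\label{s:results}

For a measurable set $\omega\subset\Sph$ and $T>0$, the control system is
\begin{equation}\label{eq:control}
\begin{cases}
\partial_tf-\cL f=u\mathbf 1_\omega&\text{in }(0,T)\times\Sph,\\
f|_{t=0}=f_0&\text{in }\Sph.
\end{cases}
\end{equation}
It is called \emph{null controllable} from $\omega$ in time $T$ when each $f_0\in L^2(\Sph;\mu)$ admits a control $u\in L^2(0,T;L^2(\Sph;\mu))$ for which $f(T)=0$. The statement to be reproved is the following.

\begin{theorem}[{Tamekue~\cite[Theorem~2.2]{Tam26}}]\label{thm:crown}
Let $0\le\alpha<\beta\le1$ and $T>0$. System~\eqref{eq:control} is null controllable from $\{x\in\Sph:\alpha<x_3<\beta\}$ in time $T$ if and only if $T>\ln(1/\sqrt{1-\alpha^2})$.
\end{theorem}

The argument never uses that the controlled heights form an interval, so we prove a more general version.

\begin{theorem}\label{thm:main}
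Let $E\subset[-1,1]$ be a set of Lebesgue measure $|E|>0$, and put
\begin{equation}\label{eq:data}
\omega:=\{x\in\Sph:x_3\in E\},\qquad
\alpha:=\operatorname*{ess\,inf}_{z\in E}|z|,\qquad
T_*:=\ln\frac1{\sqrt{1-\alpha^2}}.
\end{equation}
\begin{enumerate}
\item If $T>T_*$, then \eqref{eq:control} is null controllable from $\omega$ in time $T$.
\item If $0<T\le T_*$, then \eqref{eq:control} is not null controllable from $\omega$ in time $T$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:crown} is the case $E=(\alpha,\beta)$. The case $E=(-\beta,\beta)$ has $T_*=0$. It gives the second main result of~\cite{Tam26}, Theorem~2.4 there: an equatorial band controls the equation in any positive time.
\end{remark}

The notation~\eqref{eq:data} is kept from now on. Note that $\alpha<1$, because $|E|>0$.

\subsection{Strategy for the proof}\label{ss:strategy}

Write $\|\cdot\|$ for the norm of $L^2(\Sph;\mu)$. As $\cL$ is self-adjoint, the duality theorem (see~\cite{DR} or~\cite[Theorem~2.44]{Coron}) reads as follows. System~\eqref{eq:control} is null controllable from $\omega$ in time $T$ if and only if there is a constant $C>0$ such that every solution $g(t)=e^{t\cL}g_0$, with $g_0\in L^2(\Sph;\mu)$, satisfies
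\begin{equation}\label{eq:obs}
\|g(T)\|^2\le C\int_0^T\|g(t)\|_{L^2(\omega)}^2\,dt.
\end{equation}

For $T>T_*$, we multiply the weak norm of $g(t)$ by a factor of the form $e^{-c/t}$ and call the result $\psi(t)$. Facts (i) and (ii) give
\[
\psi(t)\le\|g(t)\|_{L^2(\omega)}+\tfrac14\psi(t/2).
\]
After integration in $t$ the last term is absorbed by the left-hand side, and \eqref{eq:obs} follows. For $T\le T_*$, the solutions $e^{-nt}(x_1+ix_2)^n$ contradict~\eqref{eq:obs}.

\subsection{Comments and open questions}\label{ss:comments}

Playing a spectral inequality against dissipation is the method of Lebeau and Robbiano~\cite{LR}. Our absorption step is an integrated variant of Miller's direct form of that method~\cite{Miller}, which uses a telescoping series. Spectral inequalities were derived from Remez-type inequalities for Hermite functions in~\cite{BJP} and for spherical harmonics in~\cite{DV}. The polynomial factor of the associated Legendre functions is already exploited in~\cite[Proposition~5.1]{Tam26}, for one eigenfunction at a time on a polar cap. The test functions for the negative result are those of~\cite{Tam22}; we include the short computation for completeness.

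Two recent papers are close to ours in method. Huang, Wang and Yu~\cite[Theorem~1.2]{HWY} treat the flat operator on the whole space, for control sets with a thick measurable cross-section. The formulation by an essential infimum in Theorem~\ref{thm:main} follows theirs. They separate low and high Hermite modes, and handle the high ones through an earlier observability estimate whose cost is exponential in the Fourier frequency. Boulard, Hayat and Tr\'elat~\cite{BHT} first observe an angularly regularized solution by a Carleman estimate, and then sharpen the loss by separating slow and fast transverse components. Thus the splitting and the angular damping both have precedents. The simplification here is that the high part is bounded by the very norm being estimated, so no preliminary observability result is required.

Rotation invariance of $\omega$ is essential in Lemma~\ref{lem:low}, and we do not address the question, raised in~\cite{Tam26}, of regions bounded by meridians. The proof gives an explicit constant in~\eqref{eq:obs}, but it does not determine how the optimal constant grows as $T\downarrow T_*$.

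\subsection{Structure of the paper}

Section~\ref{s:setting} fixes the eigenbasis and the weak norm. Section~\ref{s:weak} proves observability in that norm, and Section~\ref{s:time} completes the proof of Theorem~\ref{thm:main}. The one inequality on polynomials that we need is proved in Appendix~\ref{s:appendix}.

\section{Well-posedness and Fourier expansion}\label{s:setting}

We use complex-valued functions. This does not affect controllability, since $\cL$ has real coefficients.

For $m\in\N=\{0,1,\dots\}$ and $n\in\Z$, let $W_{m,n}$ be the normalized spherical harmonic of degree $\ell=m+|n|$ and order $n$. These functions form an orthonormal basis of $L^2(\Sph;\mu)$ and satisfy $-\Delta_{\Sph}W_{m,n}=\ell(\ell+1)W_{m,n}$. They have the form
\begin{equation}\label{eq:harmonics}
W_{m,n}(z,y)=p_{m,n}(z)\,(1-z^2)^{|n|/2}e^{iny},\qquad\deg p_{m,n}=m,
\end{equation}
where $p_{m,n}$ is a multiple of the $|n|$-th derivative of the Legendre polynomial $P_\ell$; see~\cite[Chapter~VII, \S5]{CH}. By~\eqref{eq:operator}, we have $-\cL W_{m,n}=\lambda_{m,n}W_{m,n}$ with
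\begin{equation}\label{eq:eigenvalues}
\lambda_{m,n}=\ell(\ell+1)-n^2=m^2+2m|n|+m+|n|.
\end{equation}

The operator $\cL$ is symmetric on $C^\infty(\Sph)$ and has an orthonormal basis of smooth eigenfunctions, so it has a unique self-adjoint extension. This extension generates the contraction semigroup
\[
e^{t\cL}v=\sum_{m,n}e^{-t\lambda_{m,n}}\langle v,W_{m,n}\rangle W_{m,n},
\]
and the solution of~\eqref{eq:control} is given by Duhamel's formula.

For $\tau>0$, we define the \emph{weak norm} by
\begin{equation}\label{eq:weak}
\|v\|_\tau^2:=\sum_{m,n}e^{-2\tau|n|}\,|\langle v,W_{m,n}\rangle|^2,
\qquad\text{so that}\qquad\|v\|_\tau\le\|v\|.
\end{equation}
For real $M\ge1$, we denote by $\Pi_M$ the orthogonal projection onto the closed span of $\{W_{m,n}:m\le M,\ n\in\Z\}$. No restriction is placed on $n$.

\section{Observability in the weak norm}\label{s:weak}

Throughout this section $\tau>T_*$ is fixed, and $g(t)=e^{t\cL}g_0$ with $g_0\in L^2(\Sph;\mu)$. The condition $\tau>T_*$ means that $\alpha^2<1-e^{-2\tau}$. By the definition of $\alpha$, the set
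\[
E_\tau:=\{z\in E:1-z^2\ge e^{-2\tau}\}
\]
therefore has positive measure. We put $\kappa:=2\ln(16e/|E_\tau|)>0$.

\begin{lemma}[Low degrees]\label{lem:low}
If $M\ge1$ and $v=\Pi_Mv$, then $\|v\|_\tau\le e^{\kappa M}\|v\|_{L^2(\omega)}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:harmonics}, we can write $v=\sum_nq_n(z)(1-z^2)^{|n|/2}e^{iny}$, where each $q_n$ is a polynomial of degree at most $d=\lfloor M\rfloor$. Since $d+1\le2M$, Lemma~\ref{lem:remez} gives $\|q_n\|_{L^2(-1,1)}\le e^{\kappa M}\|q_n\|_{L^2(E_\tau)}$. Using $1-z^2\le1$ on $[-1,1]$ and then $e^{-2\tau}\le1-z^2$ on $E_\tau$, we get
\begin{align*}
e^{-2\tau|n|}\int_{-1}^1|q_n|^2(1-z^2)^{|n|}\,dz
&\le e^{2\kappa M}\int_{E_\tau}|q_n|^2e^{-2\tau|n|}\,dz\\
&\le e^{2\kappa M}\int_E|q_n|^2(1-z^2)^{|n|}\,dz.
\end{align*}
Multiply by $2\pi$ and sum over $n\in\Z$. By Parseval's identity, the left-hand side becomes $\|v\|_\tau^2$ and the right-hand side becomes $e^{2\kappa M}\|v\|_{L^2(\omega)}^2$.
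\end{proof}

\begin{lemma}[High degrees]\label{lem:high}
If $M\ge1$ and $Mt\ge\tau$, then
\[
\|(I-\Pi_M)g(t)\|\le e^{-M^2t/2}\,\|g(t/2)\|_\tau.
\]
\end{lemma}

\begin{proof}
The coefficient of $g(t)$ along $W_{m,n}$ is $e^{-\lambda_{m,n}t/2}$ times that of $g(t/2)$. For $m>M$, formula~\eqref{eq:eigenvalues} gives
\[
\lambda_{m,n}\,t/2\ge M^2t/2+Mt\,|n|\ge M^2t/2+\tau|n|.
\]
Summing the squared coefficients proves the claim.
\end{proof}

\begin{proposition}\label{pro:weak}
Let $T>\tau$ and $R:=T+4\kappa+6$. Then
\begin{equation}\label{eq:weak-obs}
\int_0^Te^{-\kappa R/t}\,\|g(t)\|_\tau\,dt\le2\int_0^T\|g(t)\|_{L^2(\omega)}\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Fix $t\in(0,T]$ and take $M:=R/t$. Then $M\ge1$ and $Mt=R\ge\tau$, so both lemmas apply. Write $g(t)=v+w$ with $v=\Pi_Mg(t)$. Since $\|w\|_\tau$ and $\|w\|_{L^2(\omega)}$ are both at most $\|w\|$, we obtain
\begin{align*}
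\|g(t)\|_\tau
&\le e^{\kappa M}\|v\|_{L^2(\omega)}+\|w\|\\
&\le e^{\kappa M}\big(\|g(t)\|_{L^2(\omega)}+2\|w\|\big)\\
&\le e^{\kappa M}\big(\|g(t)\|_{L^2(\omega)}+2e^{-MR/2}\|g(t/2)\|_\tau\big).
\end{align*}
Define $\psi(s):=e^{-\kappa R/s}\|g(s)\|_\tau$ for $s>0$. Then $\|g(t)\|_\tau=e^{\kappa M}\psi(t)$ and $\|g(t/2)\|_\tau=e^{2\kappa M}\psi(t/2)$, so the estimate above reads
\[
\psi(t)\le\|g(t)\|_{L^2(\omega)}+2e^{-M(R/2-2\kappa)}\,\psi(t/2).
\]
We have $M(R/2-2\kappa)\ge3$ and $2e^{-3}\le\frac14$. Hence
\[
\psi(t)\le\|g(t)\|_{L^2(\omega)}+\tfrac14\psi(t/2)\qquad\text{for all }t\in(0,T].
\]
Integration over $(0,T)$ gives
\[
\int_0^T\psi(t)\,dt\le\int_0^T\|g(t)\|_{L^2(\omega)}\,dt+\frac12\int_0^{T/2}\psi(t)\,dt.
\]
The function $\psi$ is continuous and $0\le\psi\le\|g_0\|$. The last term is therefore finite and at most half of the left-hand side, which proves~\eqref{eq:weak-obs}.
\end{proof}

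\section{Minimal time}\label{s:time}

By the duality recalled in Section~\ref{ss:strategy}, Theorem~\ref{thm:main} amounts to showing that \eqref{eq:obs} holds for $T>T_*$ and fails for $0<T\le T_*$.

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Choose $\tau\in(T_*,T)$, and let $\kappa$ and $R$ be as in Section~\ref{s:weak}. If $0<t\le T-\tau$, then $(T-t)\lambda_{m,n}\ge\tau|n|$ by~\eqref{eq:eigenvalues}, and hence $\|g(T)\|\le\|g(t)\|_\tau$. Proposition~\ref{pro:weak} and the Cauchy--Schwarz inequality now yield
\[
\|g(T)\|\int_0^{T-\tau}e^{-\kappa R/t}\,dt
\le2\sqrt T\,\Big(\int_0^T\|g(t)\|_{L^2(\omega)}^2\,dt\Big)^{1/2}.
\]
The integral on the left is positive and does not depend on $g_0$. This is~\eqref{eq:obs}.
\end{proof}

\subsection{Lower bound and the critical time}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Let $0<T\le T_*$, so that $1-z^2\le1-\alpha^2\le e^{-2T}$ for almost every $z\in E$. For $n\ge1$, the function
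\[
g(t)=e^{-nt}(1-z^2)^{n/2}e^{iny}
\]
solves the homogeneous equation, by \eqref{eq:harmonics} and~\eqref{eq:eigenvalues} with $m=0$. Since $|E|\le2$,
\[
\int_0^T\|g(t)\|_{L^2(\omega)}^2\,dt
\le\frac{2\pi}{2n}\int_E(1-z^2)^n\,dz
\le2\pi e^{-2nT}\cdot\frac1n.
\]
On the other hand, Bernoulli's inequality $(1-z^2)^n\ge1-nz^2$ gives
\[
\|g(T)\|^2\ge2\pi e^{-2nT}\int_{-1/\sqrt n}^{1/\sqrt n}(1-nz^2)\,dz
=2\pi e^{-2nT}\cdot\frac4{3\sqrt n}.
\]
Thus \eqref{eq:obs} would force $C\ge\frac43\sqrt n$ for all $n\ge1$, which is impossible.
\end{proof}

\appendix

\section{A technical lemma}\label{s:appendix}

The following is a crude $L^2$ form of the Remez inequality. We give the classical proof by Lagrange interpolation.

\begin{lemma}\label{lem:remez}
Let $F\subset[-1,1]$ be measurable with $|F|>0$. Every complex polynomial $q$ of degree at most $d$ satisfies
\[
\|q\|_{L^2(-1,1)}\le\Big(\frac{16e}{|F|}\Big)^{d+1}\|q\|_{L^2(F)}.
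\]
\end{lemma}

\begin{proof}
We may assume $q\neq0$. Put $B:=\sqrt{2/|F|}\,\|q\|_{L^2(F)}$ and $h:=|F|/(4(d+1))$. By Chebyshev's inequality, the set $G:=\{z\in F:|q(z)|\le B\}$ has measure at least $|F|/2=2h(d+1)$. It cannot be covered by $d$ intervals of length $2h$, so we can choose, one after another, $d+1$ points of $G$ at mutual distances at least $h$. Label them $z_0<\dots<z_d$, so that $|z_j-z_k|\ge h|j-k|$. For $z\in[-1,1]$, Lagrange's formula gives
\[
|q(z)|\le B\sum_{j=0}^d\prod_{k\ne j}\frac{|z-z_k|}{|z_j-z_k|}
\le B\sum_{j=0}^d\frac{(2/h)^d}{j!\,(d-j)!}
=B\Big(\frac{16}{|F|}\Big)^d\frac{(d+1)^d}{d!}.
\]
The last fraction is at most $e^{d+1}$. Integrating $|q|^2$ over $(-1,1)$, we find
\[
\|q\|_{L^2(-1,1)}\le\frac2{\sqrt{|F|}}\Big(\frac{16}{|F|}\Big)^de^{d+1}\,\|q\|_{L^2(F)}.
\]
Finally, $2/\sqrt{|F|}\le16/|F|$ because $|F|\le2$.
\end{proof}

\end{document}
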